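# Proof and limits of the quantum Mpemba effect in long-range spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under long-range interactions, a tilted ferromagnet can recover its rotational symmetry sooner if it starts from a larger tilt. The present theory of this quantum Mpemba effect (QME) relies on the spin-wave approximation and ends at the Ehrenfest time. We treat the interacting XXZ model with couplings $r^{-\alpha}$, $\alpha<d$, rigorously, for any spin and dimension $d$. For extensive subsystems, we obtain the exact large-size quantum Fisher information and, for $\alpha<(d+1)/2$, the entanglement asymmetry. In the stable regime, the initial ordering of any two tilts is reversed, and it stays reversed if the subsystem fraction is small. However, finite-momentum spin waves leave a correction that never decays. Close tilts therefore cross infinitely often, contrary to the predicted single crossing. For finite subsystems and $\alpha<3d/4$, we control the dynamics beyond the Ehrenfest time, prove that the symmetry is fully restored, and show that the late-time ordering is reversed for all convex asymmetry monotones.

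---

*Introduction.*— After a quench from a state that breaks a symmetry of the Hamiltonian, the subsystems of an isolated quantum system usually become symmetric again. The QME occurs when the more asymmetric of two initial states gets there first [1]. It has been observed with trapped ions [2] and superconducting qubits [3]. In integrable chains it is explained by the motion of quasiparticles [4], which can also produce several crossings [5].

For long-range interactions, the reference theory is that of Yamashika and Ares [6]. Using time-dependent spin-wave theory [7], they derived a Gaussian formula for the entanglement asymmetry. They reduced it to the contribution of the zero-momentum mode and concluded that the curves of any two tilt angles cross exactly once. Later work has examined infinite chains, where spontaneous symmetry breaking can halt the effect [8], the fully connected model [9], and a solvable string-dressed chain [10]. To our knowledge, the effect has not been proved for the power-law XXZ model.

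Three questions remain. The first is whether the Gaussian formula is exact, given that for $\alpha\ge d/2$ the quench creates a number of spin waves that diverges with the number of spins $N$. The second is whether the crossing is unique. The third is what happens at times of order $\sqrt N$, when small subsystems relax and spin-wave theory no longer applies.

In this Letter we address these questions in three theorems. Complete proofs are given in the Supplemental Material (SM).

*Setting.*— We place $N=L^d$ spins $1/2$ on a periodic cubic lattice and prepare them in the tilted ferromagnet

$$|\Omega\rangle=e^{-i\theta M^y}|\uparrow\cdots\uparrow\rangle,\qquad \mathbf M=\sum_i\mathbf S_i,\qquad 0<\theta\le\pi/2. \tag{1}$$

They evolve with

$$H=-\sum_{i,j}J_{ij}\left(\mathbf S_i\cdot\mathbf S_j-\Delta S_i^zS_j^z\right)-hM^z. \tag{2}$$

Here $J_{ij}\propto|\mathbf r_i-\mathbf r_j|^{-\alpha}$ with $0\le\alpha<d$, $J_{ii}=0$ and $\sum_jJ_{ij}=1$.

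For spin $s$, we divide the couplings by $2s$ and write each spin as a sum of $2s$ spins $1/2$. The state stays in the symmetric subspace of each site, and all statements and proofs carry over with $N\to2sN$ and $N_A\to2sN_A$. Our time is $2/s$ times that of Ref. [6].

Our error terms involve

$$\Lambda=\sum_{i,j}J_{ij}^2\asymp\begin{cases}1,&\alpha<d/2,\\ \ln N,&\alpha=d/2,\\ N^{2\alpha/d-1},&d/2<\alpha<d.\end{cases}\tag{3}$$

When the lattice is rescaled to the unit torus, the kernel $NJ_{ij}$ converges in $L^1$ to the normalized function $|x|^{-\alpha}$. Hence $J$ converges in operator norm to a compact convolution operator. Its eigenvalues $\tilde J_k$, $k\in\mathbb Z^d$, satisfy $\tilde J_0=1$, $|\tilde J_k|<1$ for $k\ne0$, and $\tilde J_k\to0$ at large $k$.

We call the model *stable* if

$$\Delta\neq0\quad\text{and}\quad(1-\Delta)\tilde J_k<1\ \text{ for all }k\ne0. \tag{4}$$

The second condition says that the spin-wave frequencies with $k\ne0$ are real and nonzero for every tilt. In particular, the model is stable for all $0<\Delta\le2$.

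Let $\rho_A$ be the state of a subsystem $A$ with $N_A$ spins. Let $\tilde\rho_A$ be its block-diagonal part with respect to $M_A=\sum_{i\in A}S_i^z$. The Rényi-2 entanglement asymmetry used in Refs. [2,6] is

$$\Delta S_A=\ln\operatorname{Tr}\rho_A^2-\ln\operatorname{Tr}\tilde\rho_A^2. \tag{5}$$

This quantity can increase under symmetric operations (see Ref. [11]). We therefore also study the quantum Fisher information, which cannot [12]:

$$F_A=\sup_{X=X^\dagger}\frac{(\operatorname{Tr}X\rho_A')^2}{\operatorname{Tr}\rho_AX^2},\qquad\rho_A'=-i[M_A,\rho_A]. \tag{6}$$

For two angles $\theta_1>\theta_2$, the QME requires that (i) the first state is initially more asymmetric, and (ii) it is less asymmetric at all sufficiently late times.

*Entanglement asymmetry of extensive subsystems.*— Let $A$ be a cube with $N_A/N\to f\in(0,1)$. Set $\kappa=\Delta\sin^2\theta$, $a_k=1-\tilde J_k$, $b_k=a_k+\kappa\tilde J_k$, and

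$$T_k(t)=\exp\left[t\begin{pmatrix}0&a_k\\-b_k&0\end{pmatrix}\right],\qquad\Sigma_k=T_kT_k^{\mathsf T}. \tag{7}$$

Let $\Sigma$ be the operator with symbol $\Sigma_k$ on two-component functions on the unit torus. Let $\Sigma_A$ be its compression to functions supported in $A$. With $v=(0,1_A)$, define

$$\mathcal F_\theta(t)=\sin^2\theta\,\langle v,\Sigma_A(t)^{-1}v\rangle. \tag{8}$$

**Theorem 1.** *Let $0\le\alpha<d$ and let $\Delta$ be any real number. As $N\to\infty$, uniformly on bounded time intervals, $F_A(t)/N\to\mathcal F_\theta(t)$. If $\alpha<(d+1)/2$, then also*

$$\Delta S_A(t)=\tfrac12\ln\left[\pi N\mathcal F_\theta(t)\right]+o(1). \tag{9}$$

For chains, Eq. (9) holds for all $\alpha<1$. It proves the Gaussian formula of Ref. [6] and identifies its argument with the Fisher information. Replacing $\Sigma_k$ by the identity for $k\ne0$ gives the zero-mode formula of that work,

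$$\mathcal F_\theta^{(0)}(t)=\frac{f\sin^2\theta}{1+f(1-f)\kappa^2t^2}. \tag{10}$$

*Generality of the QME.*— In Ref. [6], the corrections to Eq. (10) were estimated to decay as $t^{-2}$. We find instead that they persist. Let $\chi_k$ be the Fourier coefficients of $1_A$, let $\omega_k=\sqrt{a_kb_k}$, and define

$$U_\theta(t)=\sum_{k\ne0}|\chi_k|^2\frac{\kappa\tilde J_k}{b_k}\sin^2\omega_kt,\qquad V_\theta(t)=\sum_{k\ne0}|\chi_k|^2\frac{\kappa\tilde J_k}{a_k}\sin^2\omega_kt. \tag{11}$$

We write $U_\theta^+$ and $U_\theta^-$ for the sums of the positive and of the negative coefficients in $U_\theta$, and likewise for $V_\theta$.

**Theorem 2.** *Let the model be stable. Then, as $t\to\infty$,*

$$\frac{1-f+U_\theta(t)}{(1-f)^2\sin^2\theta}-O(t^{-1})\le\Delta^2t^2\mathcal F_\theta(t)\le\frac{1-f+V_\theta(t)}{(1-f)^2\sin^2\theta}. \tag{12}$$

*For $0<\theta_2<\theta_1\le\pi/2$, the difference $D(t)=\mathcal F_{\theta_1}(t)-\mathcal F_{\theta_2}(t)$ has the following properties.*

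*(a) $D(0)>0$, and $D(t)<0$ at arbitrarily late times.*

*(b) For every $\varepsilon>0$ and all sufficiently small $f$, $D(t)>0$ for $t\le(1-\varepsilon)t_M$ and $D(t)<0$ for all $t\ge(1+\varepsilon)t_M$, where*

$$t_M=\left[|\Delta|\sqrt{f(1-f)}\,\sin\theta_1\sin\theta_2\right]^{-1}. \tag{13}$$

*For any $f$, $D(t)<0$ at all late times if*

$$\frac{1-f+V^+_{\theta_1}}{\sin^2\theta_1}<\frac{1-f+U^-_{\theta_2}}{\sin^2\theta_2}. \tag{14}$$

*(c) $D(t)$ changes sign infinitely often for almost every pair with*

$$\frac{1-f+U^+_{\theta_1}}{\sin^2\theta_1}>\frac{1-f+V^-_{\theta_2}}{\sin^2\theta_2}. \tag{15}$$

*For every $\alpha>0$ and every $f$, condition (15) holds when the two angles are close enough.*

Part (b) proves the QME, and shows that the Mpemba time (13) found in Ref. [6] is asymptotically exact for small $f$. Part (c) shows that condition (ii) fails for almost all close pairs once $\alpha>0$. For these pairs, the number of crossings in the finite system diverges with $N$. Since $U_\theta-V_\theta=O(\Delta^2)$, the criteria (14) and (15) are complementary to first order in $\Delta$.

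As an example, take the XY chain ($d=1$, $\Delta=1$). Keeping only $k=\pm1$ in $U^+$ shows that Eq. (15) holds whenever

$$\frac1{\sin^2\theta_2}-\frac1{\sin^2\theta_1}<\frac{2\tilde J_1\sin^2(\pi f)}{\pi^2(1-f)}. \tag{16}$$

*Beyond the Ehrenfest time.*— For fixed $N_A$, Eq. (13) would give $t_M\sim\sqrt N$, where the expansion around a single classical trajectory breaks down. We show that the state is then a Gaussian mixture over azimuthal angles,

$$\varrho_\theta(\tau)=\int_{-\infty}^\infty\frac{d\phi}{\sqrt{2\pi}\,\sigma}\,e^{-\phi^2/2\sigma^2}\,e^{-i\phi M_A}\rho_A(0)\,e^{i\phi M_A},\qquad\sigma=|\Delta|\tau\sin\theta. \tag{17}$$

An *asymmetry monotone* is a function of the state that vanishes on symmetric states and does not increase under $U(1)$-covariant channels.

**Theorem 3.** *Let the model be stable and $N_A$ fixed. In the frame that precesses with the magnetization, for large $N$ and all $t\ge0$,*

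$$\left\|\rho_A(t)-\varrho_\theta(t/\sqrt N)\right\|_1\le C\left(\sqrt{\Lambda/N}+t\Lambda/N\right), \tag{18}$$

*with $C$ independent of $N$ and $t$. For $\theta_1>\theta_2$, there is an explicit function $\beta(\tau)$, decreasing to zero, such that every convex asymmetry monotone $\mathcal A$ obeys*

$$\mathcal A\big(\varrho_{\theta_1}(\tau)\big)\le\beta(\tau)\,\mathcal A\big(\varrho_{\theta_2}(\tau)\big)\quad\text{whenever }\beta(\tau)\le1. \tag{19}$$

*The ratio of the Rényi-2 asymmetries of these two states also tends to zero.*

For $\alpha<3d/4$ we have $\Lambda\ll\sqrt N$. The symmetry is then completely restored throughout the window $\sqrt N\ll t\ll N/\Lambda$. For $\alpha<d/2$ this window extends to $t\ll N$, the scale at which the $\alpha=0$ model revives.

The von Neumann asymmetry $S(\tilde\rho_A)-S(\rho_A)$, the Rényi-2 asymmetry and $F_A$ are continuous and satisfy condition (i). By Theorem 3, for $\alpha<3d/4$ and large $N$, all three are reversed on any interval $\tau_1\le t/\sqrt N\le\tau_2$ with $\tau_1$ large enough. This holds for every pair of tilts, down to a subsystem of one spin.

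*Physical interpretation.*— The magnetization precesses at the rate $2\Delta M^z/N-h$. Since $M^z$ has variance $N\sin^2\theta/4$, the azimuth spreads faster for larger tilts. This is the zero-mode mechanism of Ref. [6], and its nonlinear form is one-axis twisting [13]. That power-law models imitate one-axis twisting has been argued from gap protection [14] and from rotor/spin-wave theory [15]. Equation (18) proves it for local observables.

An observer with access to a finite fraction of the spins can estimate $M^z$ and undo part of the spreading. The quality of this estimate depends on the standing spin waves, which keep oscillating at tilt-dependent frequencies. The estimation error is itself multiplied by $t$, so these waves remain relevant at all times. For small $f$ the observer learns little about $M^z$, and the oscillations become negligible.

*Conclusions.*— We have proved the QME in the long-range XXZ model, given criteria for when the reversal is permanent, and followed finite subsystems through complete symmetry restoration.

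The results have the following limits. Theorem 2 takes $N\to\infty$ before $t\to\infty$. For $d\ge2$ and $\alpha\ge(d+1)/2$, we control the Fisher information but not $\Delta S_A$. Finite subsystems with $\alpha\ge3d/4$ remain open. So do open boundaries and $\alpha\ge d$, the boundary near which the experiment of Ref. [2] operates.

---

# Supplemental Material

This material is organized as follows.

- Section I bounds the fluctuations of the evolved state and linearizes the dynamics.
- Section II proves Theorem 1.
- Section III proves Theorem 2.
- Section IV bounds the number of spin waves at all times.
- Section V proves Theorem 3.

The field $h$ only rotates the state about the $z$ axis, which leaves every asymmetry unchanged. We therefore set $h=\Delta\cos\theta$, which defines the precessing frame.

We write $B$ for the complement of $A$, $\Psi$ for the evolved state, $\delta O=O-\langle O\rangle$, and $\operatorname{Var}O=\|\delta O\,\Psi\|^2$. Constants $C,c>0$ never depend on $N$. In Secs. I and II they may depend on the bounded time interval.

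## I. Fluctuations of the evolved state

The first lemma combines a Poincaré inequality for product states, in the spirit of Ref. [16], with Lieb–Robinson bounds for single and double commutators [17].

**Lemma 1.** *Let $\Psi=\mathcal U(t)\Omega$, where $\mathcal U$ is generated by a possibly time-dependent Hamiltonian $\sum_{a<b}h_{ab}+\sum_ah_a$ with $\|h_{ab}\|\le CJ_{ab}$ and $\|h_a\|\le C$. Then, for all spin components $\mu,\nu$,*

$$\operatorname{Var}\sum_iu_iS_i^\mu\le C\sum_i|u_i|^2,\qquad\operatorname{Var}\sum_{i\ne j}\Theta_{ij}\,\delta S_i^\mu\,\delta S_j^\nu\le C\sum_{i\neq j}|\Theta_{ij}|^2. \tag{S1}$$

*Proof.* Let $\tilde S_l^+$ raise spin $l$ along its initial direction, and set $X_l=\mathcal U\tilde S_l^+\mathcal U^\dagger$. Then $X_l\Psi=0$ and $\sum_lX_l^\dagger X_l\ge1-|\Psi\rangle\langle\Psi|$. Hence

$$\operatorname{Var}O\le\sum_l\|[X_l,O]\Psi\|^2. \tag{S2}$$

Let $\mathcal E_i$ be the normalized partial trace over site $i$, and let $\mathcal D_i=1-\mathcal E_i$. Define $c_i=\|\mathcal D_iX_l\|$ and, for $i\neq j$, $c_{ij}=\|\mathcal D_i\mathcal D_jX_l\|$. Up to constants, these bound the single and double commutators of $X_l$ with spins at $i$ and $j$.

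Apply $\mathcal D_i$ or $\mathcal D_i\mathcal D_j$ to the equation of motion of $X_l$. Hamiltonian terms that do not touch these sites commute with the map and generate a norm-preserving flow. For the other terms, use

$$[h_{ab},X]=[h_{ab},(\mathcal D_a+\mathcal E_a\mathcal D_b)X].$$

This gives

$$\begin{aligned}c_i(t)&\le\delta_{il}+C\int_0^t\Big[c_i+\sum_bJ_{ib}c_b\Big],\\ c_{ij}(t)&\le C\int_0^t\Big[c_{ij}+\sum_{b\ne j}J_{ib}c_{bj}+\sum_{b\ne i}J_{jb}c_{ib}+J_{ij}(c_i+c_j)\Big].\end{aligned}\tag{S3}$$

Let $g_i^l$ and $g_{ij}^l$ solve the corresponding equalities. They dominate $c_i$ and $c_{ij}$ and are translation invariant. Summing over sites and applying Grönwall's inequality gives $\sum_ig_i^l+\sum_{i\ne j}g_{ij}^l\le C$.

By translation invariance, $\sum_lg_i^l$ and $\sum_{l,j}g_{ij}^l$ are bounded too. By the Schur test, both arrays therefore define bounded operators between $\ell^2$ spaces.

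For the linear observable, $\|[X_l,O]\|\le C\sum_ig_i^l|u_i|$. Equation (S2) then gives the first bound.

For the quadratic observable, abbreviate $\delta S_i^\mu=y_i$ and $\delta S_j^\nu=z_j$, and write

$$[X_l,y_iz_j]=[X_l,y_i]z_j+[X_l,z_j]y_i+[y_i,[X_l,z_j]].$$

Applying the first bound to $\sum_j\Theta_{ij}z_j$ and $\sum_i\Theta_{ij}y_i$ yields

$$\|[X_l,O]\Psi\|\le C\sum_ig_i^l\Big(\sum_j|\Theta_{ij}|^2+|\Theta_{ji}|^2\Big)^{1/2}+C\sum_{i\ne j}g_{ij}^l|\Theta_{ij}|.$$

The Schur test and Eq. (S2) complete the proof. ∎

We now return to the Hamiltonian (2). The Heisenberg equations are

$$\dot{\mathbf S}_i=\mathbf S_i\times\Big[2\sum_jJ_{ij}(\mathbf S_j-\Delta S_j^z\hat{\mathbf z})+h\hat{\mathbf z}\Big]. \tag{S4}$$

The mean $\mathbf m=\langle\mathbf S_i\rangle$ does not depend on $i$, and $m^z=\frac12\cos\theta$ is conserved. With our choice of $h$, the factorized part of $\dot{\mathbf m}$ vanishes. The connected part is $O(\sqrt{\Lambda/N})$ by Lemma 1, because $\sum_jJ_{ij}^2=\Lambda/N$. Thus

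$$\mathbf m=\tfrac12\mathbf n+O(\sqrt{\Lambda/N}),\qquad\mathbf n=(\sin\theta,0,\cos\theta).$$

Write $\sqrt2\,\delta\mathbf S_i=q_i\mathbf e_1+p_i\mathbf e_2+\ell_i\mathbf n$, with $\mathbf e_1=(\cos\theta,0,-\sin\theta)$ and $\mathbf e_2=\hat{\mathbf y}$. Equation (S4) becomes

$$\dot q\simeq(1-J)p,\qquad\dot p\simeq-(1-J+\kappa J)q+\Delta\sin\theta\cos\theta\,J\ell,\qquad\dot\ell\simeq0. \tag{S5}$$

After contraction with a vector $u$, the omitted terms are of two kinds:

- linear fields whose coefficients have norm $O(\sqrt{\Lambda/N})\|u\|$;
- quadratic forms with $\Theta_{ij}=u_iJ_{ij}$, minus their means.

By Lemma 1, both give vectors of norm at most $C\sqrt{\Lambda/N}\,\|u\|$ when applied to the state.

Let $\Phi(x)=\sum_i(x_i^qq_i+x_i^pp_i)$ for real $x$. In this section and in Sec. II A, $T$ and $\Sigma=TT^{\mathsf T}$ are the lattice versions of Eq. (7). Since $\ell_i(0)\Omega=0$, Duhamel's formula gives

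$$\|[\Phi_t(x)-\Phi_0(T^{\mathsf T}x)]\Omega\|\le C\sqrt{\Lambda/N}\,\|x\|,\qquad\Big\|\sum_iu_i\ell_i\Psi\Big\|\le C\sqrt{\Lambda/N}\,\|u\|. \tag{S6}$$

Let $\mathsf I(x^q,x^p)=(x^p,-x^q)$. From $(q_i+ip_i)\Omega=0$ we get $\Phi_0(x)\Omega=i\Phi_0(\mathsf Ix)\Omega$, and this vector has squared norm $\|x\|^2/2$. The symplectic identity $T^{\mathsf T}\mathsf IT=\mathsf I$ then gives

$$\begin{aligned}\|\Phi(x)\Psi\|&=\sqrt{x\cdot\Sigma x/2}+O(\sqrt{\Lambda/N}\,\|x\|),\\ \|[\Phi(x)-i\Phi(\mathsf I\Sigma x)]\Psi\|&\le C\sqrt{\Lambda/N}\,\|x\|.\end{aligned}\tag{S7}$$

## II. Proof of Theorem 1

### A. Fisher information

Take $x=\Sigma_A^{-1}v$, which is supported in $A$. Since $c\le\Sigma\le C$, we have $\|x\|\le C\sqrt N$. Define the observable $G=\sqrt2\sin\theta\,\Phi(x)$ on $A$.

The vector $\Sigma x-v$ is supported in $B$. Also $\Phi(\mathsf Iv)=\sum_{i\in A}q_i$ and $\sqrt2\,\delta M_A=\sum_{i\in A}(\ell_i\cos\theta-q_i\sin\theta)$. Equations (S6) and (S7) therefore give

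$$G\Psi=-2i(\delta M_A+Y)\Psi+\xi,\qquad\|\xi\|\le C\sqrt\Lambda=o(\sqrt N), \tag{S8}$$

with $Y$ Hermitian and supported in $B$.

For every Hermitian $X$ on $A$, it follows that $\operatorname{Tr}X\rho_A'=\operatorname{Re}\langle X\Psi|(G\Psi-\xi)\rangle$. Equivalently,

$$\rho_A'=\tfrac12\{G,\rho_A\}+E,\qquad\|E\|_1\le\|\xi\|. \tag{S9}$$

Thus $G$ is an approximate symmetric logarithmic derivative. In Eq. (6), the Cauchy–Schwarz inequality and the choice $X=G$ give $\big|\sqrt{F_A}-\|G\Psi\|\big|\le\|\xi\|$. By Eq. (S7),

$$F_A=\sin^2\theta\;v\cdot\Sigma_A^{-1}v+O(\sqrt{N\Lambda}). \tag{S10}$$

Now regard lattice vectors as step functions on the unit torus. Then $\Sigma$ converges in norm, the projection onto $A$ converges strongly, and the compressions are uniformly positive. Their inverses therefore converge strongly. Hence $F_A/N\to\mathcal F_\theta$, uniformly on bounded intervals by equicontinuity.

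### B. Lower bound on the purity

We show that $\operatorname{Tr}\rho_A^2\ge c$ if $\alpha<(d+1)/2$.

Let $J_{AB}$ be the block of $J$ that connects $A$ to $B$. At most $C|\mathbf r|L^{d-1}$ pairs in $A\times B$ have displacement $\mathbf r$. Pairs closer than $\varepsilon'L$ thus contribute at most $C\varepsilon'^{\,d+1-2\alpha}$ to the squared Hilbert–Schmidt norm of $J_{AB}$. On the other pairs, $NJ_{ij}$ is a uniformly Lipschitz function of the rescaled positions, so it can be approximated by a block-constant matrix.

For each $\varepsilon>0$ we can therefore write

$$J_{AB}=J^<+\Theta,\qquad\sum_{i,j}\Theta_{ij}^2\le\varepsilon^2,$$

where $J^<$ has bounded rank and entries of size at most $C_\varepsilon/N$.

Let $O(t)=-2\sum_{i\in A,j\in B}\Theta_{ij}(\delta\mathbf S_i\cdot\delta\mathbf S_j-\Delta\,\delta S_i^z\delta S_j^z)$, with means taken in $\Psi(t)$. Let $\bar\Psi$ evolve from $\Omega$ with $\bar H(t)=H-\delta O(t)$. Duhamel's formula and Lemma 1 give $\|\Psi-\bar\Psi\|\le C\varepsilon$, with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that this is at most $1/4$.

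Since $J_{ij}\ge c/N$ for $i\neq j$, Lemma 1 also applies to $\bar H$. The coupling between $A$ and $B$ in $\bar H$ is a bounded number of products $O_A\otimes O_B$ of linear fields. Their variances in $\bar\Psi$ are bounded.

Let $p_m$ be the Schmidt weights of $\bar\Psi$. As in Ref. [18], each product contributes to the rate of change of the entanglement entropy at most

$$\Big|\sum_{m,n}\sqrt{p_mp_n}\,\ln\frac{p_m}{p_n}\,(O_A)_{mn}(O_B)_{mn}\Big|\le2\sqrt{\operatorname{Var}O_A\operatorname{Var}O_B}.$$

Here we used $\sqrt{p_mp_n}\,|\ln(p_m/p_n)|\le p_m+p_n$. We could subtract the means because the terms with $m=n$ vanish.

The entanglement entropy of $\bar\Psi$ is thus at most some constant $S_0$. By Markov's inequality, the weights below $e^{-4S_0}$ sum to at most $1/4$. The projector $\Pi$ onto the other Schmidt vectors of $A$ has rank at most $e^{4S_0}$, and

$$\|\Pi\Psi\|\ge\frac{\sqrt3}2-\frac14>\frac12.$$

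Therefore $\operatorname{Tr}\rho_A^2\ge(\operatorname{Tr}\Pi\rho_A)^2/\operatorname{Tr}\Pi\ge e^{-4S_0}/16$.

### C. Entanglement asymmetry

Write $\rho=\rho_A$, and let a subscript $\phi$ denote conjugation by $e^{-i\phi M_A}$. With $Z(\phi)=\operatorname{Tr}\rho\rho_\phi$, we have

$$e^{-\Delta S_A}=\int_{-\pi}^\pi\frac{d\phi}{2\pi}\frac{Z(\phi)}{Z(0)}. \tag{S11}$$

The derivative can act on either factor: $Z'=\operatorname{Tr}\rho\,(\rho')_\phi=-\operatorname{Tr}\rho'\rho_\phi$. Adding the two expressions and using Eq. (S9) gives

$$2Z'(\phi)=\operatorname{Re}\operatorname{Tr}\left[(G_\phi-G)\rho\rho_\phi\right]+o(\sqrt N). \tag{S12}$$

In operator norm, $G_\phi-G=\phi G'+O(\phi^2N)$, where $G'=-i[M_A,G]$ is a linear field. Its variance is $O(N)$ by Lemma 1. Its mean is $-\operatorname{Tr}G\rho'=-N\mathcal F_\theta+o(N)$.

Hence $z(\lambda)=Z(\lambda/\sqrt N)$ obeys $2z'=-\lambda\mathcal F_\theta z+o(1)$, uniformly for bounded $\lambda$. Since $z(0)\ge c$ by Sec. II B,

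$$z(\lambda)/z(0)\to e^{-\mathcal F_\theta\lambda^2/4}. \tag{S13}$$

It remains to control large $\lambda$. For $|\phi|\le\pi$, the mean magnetizations of $A$ in $\rho$ and $\rho_\phi$ differ by at least $cN|\phi|$. The component along their difference has variance $O(N)$ in both states.

By Chebyshev's inequality, this component has a spectral projector $P$ for which $\operatorname{Tr}\rho(1-P)$ and $\operatorname{Tr}\rho_\phi P$ are both at most $C/(N\phi^2)$. Inserting $P+(1-P)$ in the Hilbert–Schmidt norm $\sqrt Z=\|\rho^{1/2}\rho_\phi^{1/2}\|_2$ gives $z(\lambda)\le C/\lambda^2$.

Dominated convergence in Eq. (S11) now yields $e^{-\Delta S_A}=(\pi N\mathcal F_\theta)^{-1/2}[1+o(1)]$, which is Eq. (9). ∎

## III. Proof of Theorem 2

For $k\ne0$, stability makes $a_k$ and $b_k$ uniformly positive. From Eq. (7), $\det\Sigma_k=1$ and

$$\Sigma_k^{qq}=1-\frac{\kappa\tilde J_k}{b_k}\sin^2\omega_kt,\qquad\Sigma_k^{pp}=1+\frac{\kappa\tilde J_k}{a_k}\sin^2\omega_kt,\qquad\Sigma_k^{qp}=-\frac{\kappa\tilde J_k}{2\omega_k}\sin2\omega_kt. \tag{S14}$$

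For the zero mode,

$$x\cdot\Sigma_0x=(x^q-\kappa tx^p)^2+(x^p)^2,\qquad y\cdot\Sigma_0^{-1}y=(y^q)^2+(y^p+\kappa ty^q)^2. \tag{S15}$$

We also use $\chi_0=f$ and $\sum_{k\ne0}|\chi_k|^2=f(1-f)$.

*Derivation of Eq. (12).* For any $x$ supported in $A$, and any $y$ that agrees with $v$ on $A$,

$$2\langle v,x\rangle-\langle x,\Sigma x\rangle\le\langle v,\Sigma_A^{-1}v\rangle\le\langle y,\Sigma^{-1}y\rangle. \tag{S16}$$

Choose

$$x=\frac{(f\kappa t,\,1)\,1_A}{\kappa^2t^2f(1-f)},\qquad y=\Big(-\frac{1_B}{\kappa t(1-f)},\,1\Big).$$

After multiplication by $\kappa^2t^2$, the left and right sides of Eq. (S16) become

$$\frac2{1-f}-1-\frac{f(1-f)-U_\theta}{(1-f)^2}+O(t^{-1})\qquad\text{and}\qquad1+\frac{f(1-f)+V_\theta}{(1-f)^2}.$$

These simplify to the two bounds in Eq. (12).

*Part (a).* Initially, $\mathcal F_\theta(0)=f\sin^2\theta$. The series (11) converge uniformly in $t$. By Dirichlet's simultaneous approximation theorem, there are times $t_n\to\infty$ at which $U$ and $V$ tend to zero for both angles. Along this sequence, Eq. (12) gives

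$$\mathcal F_{\theta_1}/\mathcal F_{\theta_2}\to\sin^2\theta_2/\sin^2\theta_1<1.$$

*Part (b).* The criterion (14) follows from Eq. (12), because $V_\theta(t)\le V_\theta^+$ and $U_\theta(t)\ge U_\theta^-$.

For small $f$, let $\Sigma^{(0)}$ have the symbol $\Sigma_0$ at $k=0$ and the identity at all other $k$. Its compression acts on functions constant on $A$ as $(1-f)\mathbb 1+f\Sigma_0$. Inverting this matrix gives Eq. (10).

Let $x$ be supported in $A$. Its Fourier coefficients obey $|\hat x_k|^2\le f\|x\|^2$, so $\langle x,\Sigma^{(0)}x\rangle\ge(1-f)\|x\|^2$. By Eq. (S14), for any cutoff $k_0\ge1$ and all $t$,

$$|\langle x,(\Sigma-\Sigma^{(0)})x\rangle|\le C\sum_{k\ne0}|\tilde J_k||\hat x_k|^2\le C\Big(fk_0^d+\sup_{|k|>k_0}|\tilde J_k|\Big)\|x\|^2.$$

Taking $k_0=f^{-1/(2d)}$ shows that $\mathcal F_\theta/\mathcal F_\theta^{(0)}\to1$ as $f\to0$, uniformly in $t\geq0$.

Finally, with $R=\sin^2\theta_1/\sin^2\theta_2>1$,

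$$\frac{\mathcal F^{(0)}_{\theta_1}}{\mathcal F^{(0)}_{\theta_2}}=\frac{R+(t/t_M)^2}{1+R\,(t/t_M)^2}.$$

This function of $t/t_M$ is strictly decreasing and equals one at $t=t_M$, which proves the claim.

*Part (c).* Label the distinct nonzero values of $\tilde J_k$, $k\ne0$, by $j$. The frequencies $\omega_j=\sqrt{a_j(a_j+\kappa\tilde J_j)}$ are analytic in $\kappa$ and have distinct branch points $\kappa=1-1/\tilde J_j$. Their derivatives are therefore linearly independent functions.

It follows that no nontrivial integer relation $\sum_jn_j\omega_j(\kappa_1)+\sum_jn_j'\omega_j(\kappa_2)=0$ holds identically. Each one holds only on a null set of angles, and there are countably many. For almost every pair, all these frequencies are thus rationally independent.

By Kronecker's theorem, any finite set of the factors $\sin^2\omega_jt$ can then be brought arbitrarily close to prescribed values, at arbitrarily late times. We prescribe the value one for the modes of the first system with $\Delta\tilde J_j>0$, and for those of the second with $\Delta\tilde J_j<0$. We prescribe zero for all others.

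Along a sequence of such times, $U_{\theta_1}\to U_{\theta_1}^+$ and $V_{\theta_2}\to V_{\theta_2}^-$. Equations (12) and (15) give $D>0$ along it. Together with part (a), this yields infinitely many sign changes.

Let $k=(1,0,\dots,0)$. Then $\chi_k\ne0$, and $\tilde J_k>0$ for $\alpha>0$ because the kernel decreases strictly in $|x_1|$. Hence $U_\theta^+>V_\theta^-$. Condition (15) thus holds at $\theta_1=\theta_2$ and, by continuity, nearby. ∎

## IV. Bound on the number of spin waves

From here on, constants do not depend on time. The argument adapts the energy bound on the number of excitations of a mean-field Bose gas [19]. We use operators that do not single out a direction of the magnetization.

Let $Q_{ij}=\frac14-\mathbf S_i\cdot\mathbf S_j$ be the singlet projector for $i\ne j$, and define

$$\mathcal N=\frac1N\sum_{i\ne j}Q_{ij}=\frac N4+\frac12-\frac{\mathbf M^2}N. \tag{S17}$$

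This operator is nonnegative, commutes with $\mathbf M$, and vanishes on permutation-symmetric states.

Let $P_0$ be the matrix with all entries $1/N$, and let $w=J-P_0$. For a unit vector $\mathbf e$, let $W_{\mathbf e}(w)=\sum_{ij}w_{ij}(\mathbf e\cdot\mathbf S_i)(\mathbf e\cdot\mathbf S_j)$. Up to a constant,

$$H=\frac{\Delta}N(M^z)^2-hM^z+K,\qquad K=\mathcal N-W_x(w)-W_y(w)-(1-\Delta)W_z(w). \tag{S18}$$

**Lemma 2.** *Let $w'$ be real and symmetric with zero row sums. Assume that $\max_i\sum_j|w'_{ij}|\le C$, $\sum_i|w'_{ii}|\le C$ and $\operatorname{Tr}w'^2\le\Lambda$. Then, in every state,*

$$|\langle W_{\mathbf e}(w')\rangle|\le4\|w'\|\langle\mathcal N\rangle+C\sqrt{\Lambda\langle\mathcal N\rangle}+C. \tag{S19}$$

*Proof.* By rotation invariance, take $\mathbf e=\hat{\mathbf z}$. Define

$$\eta_i=\frac1N\sum_{k\ne i}(S_i^z-S_k^z)Q_{ik}.$$

These operators have three properties.

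1. $\eta_i+\eta_i^\dagger=S_i^z-M^z/N$. Indeed, $S_i^z-S_k^z$ exchanges the singlet with the zero-magnetization triplet and annihilates the other two triplets.
2. $\|\eta_i\|\le1$ and $\sum_i\eta_i^\dagger\eta_i\le\mathcal N$, by the Cauchy–Schwarz inequality.
3. $\|[\eta_i,\eta_j^\dagger]\|\le6/N$ for $i\ne j$, since at most $3N$ pairs of terms overlap.

Because the row sums vanish, $W_z(w')=\sum_{ij}w'_{ij}(\eta_i+\eta_i^\dagger)(\eta_j+\eta_j^\dagger)$. After normal ordering, the two mixed terms contribute at most $2\|w'\|\langle\mathcal N\rangle+C$.

For the other two terms, let $\zeta_i=\sum_jw'_{ij}\eta_j$. Normal ordering gives $\sum_i\langle\zeta_i\zeta_i^\dagger\rangle\le\|w'\|^2\langle\mathcal N\rangle+C\Lambda$, where we used $\Lambda\ge1$. Each of these two terms is therefore bounded by

$$\Big|\sum_i\langle\eta_i^\dagger\zeta_i^\dagger\rangle\Big|\le\langle\mathcal N\rangle^{1/2}\left(\|w'\|^2\langle\mathcal N\rangle+C\Lambda\right)^{1/2}.$$

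Adding the four contributions gives Eq. (S19). ∎

**Lemma 3.** *Let the model be stable and $\psi$ a permutation-symmetric state. For large $N$ and all real $u$, the state $e^{-iKu}\psi$ has $\langle\mathcal N\rangle\le C\Lambda$.*

*Proof.* By stability, there is $\lambda_*\in(0,1)$ such that, for large $N$, both $w$ and $(1-\Delta)w$ are at most $\lambda_*(1-P_0)$.

Fix $\varepsilon>0$. Since $J$ converges in norm to a compact operator, we can divide the lattice into $n_b$ boxes, with $n_b$ independent of $N$, such that $\|w-PwP\|\le\varepsilon$. Here $P$ is the projection that averages over each box.

Both $PwP$ and $(1-\Delta)PwP$ are at most $\lambda_*(P-P_0)$. For fixed $\mu$ the operators $S_i^\mu$ commute, so these matrix inequalities give

$$[W_x+W_y+(1-\Delta)W_z](PwP)\le\lambda_*\Big(\sum_b\frac{\mathbf M_b^2}{N_b}-\frac{\mathbf M^2}N\Big)\le\lambda_*\Big(\mathcal N+\frac{n_b}2\Big).$$

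Here $\mathbf M_b$ is the total spin of a box of $N_b$ sites, and we used $\mathbf M_b^2/N_b\le N_b/4+1/2$.

Lemma 2 applies to $w'=w-PwP$. In every state, therefore,

$$\langle K\rangle\ge\left[1-\lambda_*-4\varepsilon(2+|1-\Delta|)\right]\langle\mathcal N\rangle-C\sqrt{\Lambda\langle\mathcal N\rangle}-C. \tag{S20}$$

Choose $\varepsilon$ so that the bracket is positive. In $\psi$, Lemma 2 gives $|\langle K\rangle|\le C$. Since $\langle K\rangle$ is conserved, Eq. (S20) implies $\langle\mathcal N\rangle\le C\Lambda$. ∎

## V. Proof of Theorem 3

### A. Derivation of Eq. (18)

Fix $t$, and define

$$\psi_0=e^{-it[\Delta(M^z)^2/N-hM^z]}\Omega,\qquad\psi_u=e^{-iKu}\psi_0.$$

The state $\psi_0$ is permutation symmetric. Since $[K,M^z]=0$, $\psi_t$ is the exact evolved state up to a phase. Every $\psi_u$ is translation invariant and has $\langle\mathcal N\rangle\le C\Lambda$ by Lemma 3.

Consider a product $O=S_{i_1}^{\mu_1}\cdots S_{i_n}^{\mu_n}$ on distinct sites of $A$, and its collective version $\bar O=M^{\mu_1}\cdots M^{\mu_n}/N^n$.

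*From local to collective observables.* The swap of sites $i$ and $k$ is $1-2Q_{ik}$. Conjugation by it changes the expectation of an operator of norm at most one by at most $4\langle Q_{ik}\rangle^{1/2}$. By translation invariance, $N^{-1}\sum_k\langle Q_{ik}\rangle=\langle\mathcal N\rangle/N$ for each $i$.

Replace the sites $i_1,\dots,i_n$, one at a time, by uniformly random sites. Coinciding sites occur with probability $O(1/N)$. In every $\psi_u$, this gives

$$|\langle O\rangle-\langle\bar O\rangle|\le C\sqrt{\Lambda/N}. \tag{S21}$$

*Evolution of collective observables.* We have $[K,M^\mu]=\Delta[W_z(w),M^\mu]$. For $\mu=z$ this vanishes. For $\mu=x,y$ it is proportional to a difference of two operators $W_{\mathbf e}(w)$. Lemma 2 gives $\pm W_{\mathbf e}(w)\le C(\mathcal N+\Lambda)$, and hence

$$\left\|(\mathcal N+\Lambda)^{-1/2}[K,M^\mu](\mathcal N+\Lambda)^{-1/2}\right\|\le C.$$

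The other factors $M^\nu/N$ in $\bar O$ are bounded and commute with $\mathcal N$. The Leibniz rule thus yields

$$\Big|\frac d{du}\langle\psi_u|\bar O|\psi_u\rangle\Big|\le\frac CN\langle\mathcal N+\Lambda\rangle\le\frac{C\Lambda}N. \tag{S22}$$

The products $O$, together with the identity, span the observables on $A$. By Eqs. (S21) and (S22), the reduced states of $\psi_t$ and $\psi_0$ therefore differ by at most the right side of Eq. (18).

*The reduced state of $\psi_0$.* We may assume $t\le cN$ with $c$ small, since otherwise Eq. (18) is trivial. The term $\Delta M_A^2/N$ changes the state by $O(t/N)$.

Tracing out $B$ multiplies each matrix element of $\rho_A(0)$ between charges that differ by $r$ by

$$\left\langle e^{-irt(2\Delta M_B/N-\Delta\cos\theta)}\right\rangle=e^{-r^2\Delta^2t^2\sin^2\theta/2N}+O(N^{-1/2}+t/N). \tag{S23}$$

To see this, set $y=r\Delta t/N$. Each spin of $B$ contributes a factor $\exp[-iy\cos\theta-\frac12y^2\sin^2\theta+O(y^3)]$, and $N|y|^3e^{-cNy^2}\le CN^{-1/2}$.

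The Gaussian factor in Eq. (S23) is the one produced by Eq. (17). This proves Eq. (18).

### B. Ordering of the asymmetries

Let $|m\rangle$, $0\le m\le N_A$, be the symmetric state of $A$ with $m$ spins down. Then

$$\varrho_\theta=\sum_{m,m'}\sqrt{p_mp_{m'}}\;e^{-(m-m')^2\sigma^2/2}\,|m\rangle\langle m'|, \tag{S24}$$

where $p_m$ is the binomial distribution with parameter $\sin^2(\theta/2)$. Define

$$\gamma_r=\sum_m\sqrt{p_m(\theta_2)p_{m+r}(\theta_2)},\qquad\nu_r=\frac{e^{-r^2\Delta^2\tau^2(\sin^2\theta_1-\sin^2\theta_2)/2}}{\gamma_r},\qquad\beta(\tau)=2\sum_{r=1}^{N_A}\nu_r. \tag{S25}$$

All $\gamma_r$ are positive, so $\beta$ is finite and decreases to zero.

Consider the following covariant channel $\mathcal C$.

1. Measure the phase with the POVM $\frac{d\phi}{2\pi}\sum_{m,m'}e^{i(m-m')\phi}|m\rangle\langle m'|$. On the complement of the symmetric subspace, output a uniformly random angle.
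2. Add an independent angle with density $\frac1{2\pi}\big[1+\frac2\beta\sum_r\nu_r\cos r\phi\big]$, which is nonnegative by the definition of $\beta$.
3. Prepare the tilted ferromagnet with polar angle $\theta_1$ and the resulting azimuth.

For the input $\varrho_{\theta_2}$, the measured angle has Fourier coefficients $\gamma_re^{-r^2\sigma_2^2/2}$. After step 2 they equal $e^{-r^2\sigma_1^2/2}/\beta$ for $1\le r\le N_A$. Hence

$$\varrho_{\theta_1}=\beta\,\mathcal C(\varrho_{\theta_2})+(1-\beta)\,\tilde\varrho_{\theta_1}. \tag{S26}$$

The state $\tilde\varrho_{\theta_1}$ is symmetric. For $\beta\le1$, convexity and monotonicity give Eq. (19).

The von Neumann asymmetry and the Fisher information are convex monotones, and both are positive on $\varrho_{\theta_2}$. Their ordering is therefore strictly reversed once $\beta<1$.

For the Rényi-2 asymmetry, Eq. (S24) gives

$$e^{\Delta S_A}-1=2\sum_{r=1}^{N_A}\frac{\sum_mp_mp_{m+r}}{\sum_mp_m^2}\,e^{-r^2\Delta^2\tau^2\sin^2\theta}.$$

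The term $r=1$ dominates at large $\tau$, so the ratio of the two asymmetries tends to zero. ∎

It remains to check condition (i) for the three measures. At $t=0$,

$$F_A=N_A\sin^2\theta,\qquad e^{-\Delta S_A}=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\left[1-\sin^2\theta\sin^2(\phi/2)\right]^{N_A}.$$

Both $F_A$ and $\Delta S_A$ thus increase strictly on $(0,\pi/2]$.

The initial von Neumann asymmetry is the Shannon entropy of $p_m$. The entropy of a binomial distribution is a concave function of its parameter [20]. It is also analytic, nonconstant and symmetric about $1/2$. It therefore increases strictly with $\theta$ on the same interval.
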